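\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UNeq}{\ensuremath{\mathrm{UN}^{=}}}
\newcommand{\val}{\operatorname{val}}

\title{A Short Proof that Uniqueness of Normal Forms is Decidable for
Shallow Term Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A term rewrite system has unique normal forms (\UNeq) if no two
distinct normal forms are equivalent. Radcliffe, Moraes, and Verma proved
that \UNeq{} is decidable for shallow systems. We give a short,
self-contained proof of their theorem, including their bound on the height
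of a counterexample. It rests on one observation: a retraction of the
quotient term algebra that fixes the ground subterms of the rules is still a
model of the rules. One retraction shrinks counterexamples, and another
decides the word problem. The rules are neither flattened nor saturated, and
no equational proof is analyzed.
\end{abstract}

\section{Introduction}

A term rewrite system (TRS) computes by applying rules to a term until it
reaches a normal form, a term to which no rule applies. If normal forms are
to serve as answers, then the rules, read as equations, should never
identify two of them. This property is called \UNeq. It follows from
confluence, but is strictly weaker.

Although \UNeq{} is undecidable in general, it can be decided for ground
systems~\cite{VRL} and for linear, shallow systems~\cite{ZV}. Here
\emph{shallow} means that no variable lies deeper than depth one in either
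side of a rule. Radcliffe and Verma~\cite{RV} removed the linearity
assumption; we refer to the journal version by Radcliffe, Moraes, and
Verma~\cite{RMV}. Confluence, by contrast, is undecidable already for
\emph{flat} systems, in which all sides have height at most one~\cite{MOJ}.

In this paper, we reprove the decidability theorem of~\cite{RMV} from first
principles. Rules may be non-linear or collapsing, and a right-hand side may
contain variables absent from the left. The undecidability results
of~\cite{RMV} for deeper rules are independent of this theorem, and we do
not revisit them.

\emph{Comparison with related work.}
The proof in~\cite{RMV} imports three results: a reduction from shallow to
flat systems~\cite{ZV}; a saturation procedure of Comon, Haberstrau, and
Jouannaud~\cite{CHJ}, after which equational proofs need at most one root
step; and the decidability of the word problem~\cite{CHJ}. It then studies
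the equality patterns of non-linear rules, and gives separate arguments for
terms that are and are not equivalent to constants. Yamaguchi and
Aoto~\cite{YA} build on this approach to obtain a much faster procedure,
which examines fewer candidate counterexamples. Our proof assumes none of
the three results and needs neither the patterns nor the separate
arguments. We make no claim of efficiency.

We keep the strategy of~\cite{RMV}: take a minimal counterexample, replace
subterms by fresh variables, and count the subterms that remain. Our tool is
also borrowed. It is known in universal algebra that retractions preserve
identities of height at most one; see Taylor~\cite{Taylor} and Barto,
Opr\v{s}al, and Pinsker~\cite{BOP}. Lemma~\ref{lem:retract} is that
observation with ground arguments allowed. Models of flat identities are
also used by Kearnes, Kiss, and Szendrei~\cite{KKS} to prove Kelly's
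completeness theorem, which decides consequence between such identities. Our
contribution is to use a retraction to shrink counterexamples to \UNeq.

The proof has three steps: (i) a retraction onto finitely many classes
decides whether two terms are equivalent; (ii) a retraction that moves a
single class shows that every non-variable proper subterm of a minimal
counterexample is equivalent to a ground subterm of the rules; and (iii)
counting these subterms bounds the height of the counterexample.

\subsection{Definitions}

\noindent\textbf{Terms.}
Terms are built from a signature $\mathcal F$ and a countably infinite set
$X$ of variables. We take $\mathcal F$ to be finite;
Remark~\ref{rem:signature} shows that this loses nothing. Constants count as
function symbols, and $\mathcal F_0$ is the set of constants. A term is
\emph{ground} if it contains no variable. Variables and constants have
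\emph{height} zero, and the height of any other term is one more than the
largest height of its arguments.

\smallskip
\noindent\textbf{Term Rewrite Systems.}
A TRS $R$ is a finite set of rules $l\to r$ with $l\notin X$. Two terms are
\emph{equivalent}, written $s\approx t$, if $s\leftrightarrow_R^* t$. Thus
$\approx$ is the least congruence that contains the rules and is closed
under substitution. We write $[t]$ for the class of $t$, and $Q$ for the set
of all classes. A \emph{normal form} is a term with no subterm that is an
instance of a left-hand side. Variables and subterms of normal forms are
normal forms. Since instances of reducible terms are reducible,
\begin{equation}\label{eq:instance}
\text{if $t\sigma$ is a normal form for some substitution $\sigma$, then so
is $t$.}
\end{equation}
A \emph{witness} is a pair $\langle M,N\rangle$ of distinct, equivalent
normal forms, and $R$ is \UNeq{} if it has no witness. The \emph{height} of
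a witness is the larger of the heights of $M$ and $N$. A witness is
\emph{minimal} if it has the least height and, among witnesses of that
height, the fewest occurrences of function symbols.

From now on $R$ is shallow, and $G$ is the set of ground terms that are
proper subterms of sides of its rules. The set $G$ is finite and closed
under subterms. By shallowness, \emph{every argument of a side of a rule is
a variable or a member of $G$}.

\smallskip
\noindent\textbf{Models.}
An \emph{algebra} is a nonempty set with an $n$-ary operation for each
$n$-ary function symbol. It is a \emph{model} of $R$ if the two sides of
each rule have the same value under every assignment to the variables. In a
model, equivalent terms have the same value under every assignment, because
a rewrite step does not change the value.

\section{Preliminary Results}

We build models by computing with classes as usual, except that a fixed map
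is applied after every operation.

\begin{definition}
A \emph{retraction} is a map $\pi\colon Q\to Q$ such that $\pi\circ\pi=\pi$
and $\pi[g]=[g]$ for all $g\in G$. The algebra $Q_\pi$ consists of the set
$\pi(Q)$ with the operations
\[
f_\pi([t_1],\ldots,[t_n])=\pi[f(t_1,\ldots,t_n)],
\]
which are well defined because $\approx$ is a congruence. We write $\val(t)$
for the value of $t$ in $Q_\pi$ under the assignment $x\mapsto\pi[x]$.
\end{definition}

\begin{lemma}\label{lem:retract}
Let $\pi$ be a retraction. Then (i) $\val(t)=[t]$ whenever $\pi$ fixes the
class of every subterm of $t$, and (ii) $Q_\pi$ is a model of $R$.
\end{lemma}

\begin{proof}
Part (i) is immediate by induction on $t$. For (ii), fix a rule $l\to r$ and
an assignment into $\pi(Q)$. Choose a substitution $\sigma$ such that each
variable $x$ of the rule is assigned $[x\sigma]$. We claim that each side
$w$ of the rule has value $\pi[w\sigma]$. If $w$ is a variable, this holds
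because $\pi$ fixes every element of $\pi(Q)$. If $w=f(w_1,\ldots,w_n)$,
then each $w_i$ has value $[w_i\sigma]$: by the choice of $\sigma$ if $w_i$
is a variable, and by (i) if $w_i\in G$. So $w$ again has value
$\pi[w\sigma]$. As $[l\sigma]=[r\sigma]$, the two sides have the same value.
\end{proof}

This is the only place where shallowness is used.

\subsection{Deciding Equivalence}

A retraction with finite image gives the following result of~\cite{CHJ}.

\begin{corollary}\label{cor:word}
Given a shallow TRS $R$ and terms $s,t$, it is decidable whether
$s\approx t$.
\end{corollary}

\begin{proof}
Let $S$ consist of $G$ and all subterms of $s$ and $t$. Let $\pi$ fix the
classes of the members of $S$ and send every other class to $[s]$. By
Lemma~\ref{lem:retract}, $Q_\pi$ is a model with at most $|S|$ elements in
which $\val(s)=[s]$ and $\val(t)=[t]$. Hence $s\not\approx t$ if, and only
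if, $s$ and $t$ have different values under some assignment in some model
with at most $|S|$ elements. This can be tested by trying all operation
tables and assignments, on sets of at most that size, for the symbols and
variables occurring in $R$, $s$, and $t$.
\end{proof}

\subsection{Shrinking a Witness}

Consider $R=\{f(x,a)\to x,\ a\to b\}$, over a signature that also has a
unary symbol $p$. The pair $\langle f(p(y),b),\,p(y)\rangle$ is a witness.
If we replace $p(y)$ by a fresh variable $z$ wherever it occurs below the
root, we get $f(z,b)$ and $p(y)$. These terms are no longer equivalent, but
the first is equivalent to $z$, so we still find a smaller witness. In
general, we will show that some two of the three terms are equivalent.

Observe first that if a minimal witness $\langle M,N\rangle$ has height $h$,
then
\begin{equation}\label{eq:low}
\text{equivalent normal forms of height less than $h$ are equal.}
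\end{equation}
In particular, this applies to the proper subterms of $M$ and $N$.

\begin{proposition}\label{prop:shrink}
Let $\langle M,N\rangle$ be a minimal witness. Then every non-variable
proper subterm $u$ of $M$ or $N$ is equivalent to a member of $G$.
\end{proposition}

\begin{proof}
Suppose that $u$ is not. Take a variable $z$ occurring in neither $M$ nor
$N$. Let $\pi$ send $[u]$ to $[z]$ and fix every other class. By our
supposition, $\pi$ is a retraction.

For a subterm $t$ of $M$ or $N$, let $t'$ be the result of replacing by $z$
every occurrence of $u$ \emph{strictly below the root} of $t$. Then
$t'\sigma=t$, where $\sigma=\{z\mapsto u\}$. We show by induction on $t$
that
\[
\val(t)=\pi[t'].
\]
For a variable this is the definition of $\val$. Let $t=f(t_1,\ldots,t_n)$
with $n\ge0$, so that $\val(t_i)=\pi[t_i']$ by induction.
\begin{itemize}
\item If $t_i=u$, then $t_i'=u$, and so $\val(t_i)=[z]$.
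\item If $t_i\ne u$, then $t_i'\not\approx u$, since otherwise applying
$\sigma$ would give $t_i\approx u$, contrary to~\eqref{eq:low}. So
$\val(t_i)=[t_i']$.
\end{itemize}
Either way, $\val(t_i)$ is the class of the $i$th argument of $t'$.
Therefore $\val(t)=\pi[t']$.

Since $Q_\pi$ is a model and $M\approx N$, we obtain $\pi[M']=\pi[N']$. The
only classes that $\pi$ merges are $[u]$ and $[z]$, so two of the three
terms $M'$, $N'$, $z$ are equivalent. All three are normal forms,
by~\eqref{eq:instance}. They are also distinct: $M'\sigma=M\ne N=N'\sigma$,
and neither $M'$ nor $N'$ is $z$, because roots were not replaced. Thus two
of them form a witness. It is no higher than $\langle M,N\rangle$, and it
has fewer occurrences of function symbols, because at least one occurrence
of $u$ was replaced. This contradicts minimality.
\end{proof}

\section{Decidability for Shallow Rewrite Systems}

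\begin{theorem}\label{thm:main}
A shallow TRS $R$ that is not \UNeq{} has a witness of height at most
$k=\max\{1,|G|\}$. Consequently, \UNeq{} is decidable for shallow TRSs.
\end{theorem}

\begin{proof}
Let $\langle M,N\rangle$ be a minimal witness, of height $h$. We may assume
$h\ge2$. Then $M$ or $N$ has an argument $u$ of height $h-1\ge1$, and
$u\approx g$ for some $g\in G$ by Proposition~\ref{prop:shrink}.

The term $u$ is ground. Otherwise, renaming one of its variables to a fresh
one would give a different normal form of the same height, still equivalent
to the ground term $g$, contrary to~\eqref{eq:low}. So $u$ has non-variable
subterms of each of the heights $0,1,\ldots,h-1$. These $h$ terms are
pairwise inequivalent by~\eqref{eq:low}, and each is equivalent to a member
of $G$ by Proposition~\ref{prop:shrink}. Hence $h\le|G|$.

To decide \UNeq, let $m\ge1$ bound the arities in $\mathcal F$. A witness of
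height at most $k$ contains at most $2m^k$ variables, and renaming variables
turns witnesses into witnesses. So list the finitely many terms of height at
most $k$ over $2m^k$ fixed variables, discard the reducible ones, and test
each pair of distinct remaining terms for equivalence by
Corollary~\ref{cor:word}. The system is \UNeq{} exactly when no pair is
equivalent.
\end{proof}

If $R$ is flat, then $G\subseteq\mathcal F_0$. The theorem therefore
contains the height bound $\max\{1,|\mathcal F_0|\}$ proved for flat systems
in~\cite{RMV}.

\begin{remark}\label{rem:signature}
A minimal witness uses only function symbols occurring in $R$. The search
can thus be confined to these symbols, and the theorem holds for infinite
signatures as well. That extra symbols do not affect \UNeq{} is a standard
consequence of modularity~\cite{Mid}, but there is also a direct argument.

Suppose that a minimal witness $\langle M,N\rangle$ has a subterm
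$u=f(u_1,\ldots,u_n)$ with $f$ not in $R$, and let $z$ be fresh. In the
model $Q_{\mathrm{id}}$, change the value of $f$ at $([u_1],\ldots,[u_n])$
to $[z]$. The result is still a model. Let $t^*$ be $t$ with all occurrences
of $u$, including one at the root, replaced by $z$. By induction, each
subterm $t$ of $M$ or $N$ has value $[t^*]$ under $x\mapsto[x]$. Indeed, the
changed entry is used at $t=f(t_1,\ldots,t_n)$ exactly when
$t_i^*\approx u_i$ for all $i$; applying $\{z\mapsto u\}$
and~\eqref{eq:low} shows that this happens exactly when $t=u$. Hence
$M^*\approx N^*$. As $\{z\mapsto u\}$ maps these terms to $M$ and $N$, they
are distinct normal forms, contradicting minimality.
\end{remark}

\section{Conclusion}

The decidability of \UNeq{} for shallow systems follows from the fact that
shallow rules remain valid under retractions. Sending one class to that of a
fresh variable bounds the height of a minimal witness, and collapsing all
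but finitely many classes makes each candidate testable. Non-linear rules,
collapsing rules, and deep ground subterms need no separate treatment. The
resulting algorithm is an exhaustive search; for a practical procedure,
see~\cite{YA}.

\begin{thebibliography}{99}\small

\bibitem{BOP}
L.~Barto, J.~Opr\v{s}al, and M.~Pinsker.
The wonderland of reflections.
\emph{Israel Journal of Mathematics} 223, 2018. arXiv:1510.04521.

\bibitem{CHJ}
H.~Comon, M.~Haberstrau, and J.-P.~Jouannaud.
Syntacticness, cycle-syntacticness, and shallow theories.
\emph{Information and Computation} 111(1):154--191, 1994.

\bibitem{KKS}
K.~A.~Kearnes, E.~W.~Kiss, and \'A.~Szendrei.
Growth rates of algebras, I: pointed cube terms.
\emph{Journal of the Australian Mathematical Society} 101, 2016.
arXiv:1311.2352.

\bibitem{Mid}
A.~Middeldorp.
\emph{Modular Properties of Term Rewriting Systems}.
PhD thesis, Vrije Universiteit Amsterdam, 1990.

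\bibitem{MOJ}
I.~Mitsuhashi, M.~Oyamaguchi, and F.~Jacquemard.
The confluence problem for flat TRSs.
In \emph{Artificial Intelligence and Symbolic Computation (AISC)}, 2006.

\bibitem{RMV}
N.~R.~Radcliffe, L.~F.~T.~Moraes, and R.~M.~Verma.
Uniqueness of normal forms for shallow term rewrite systems.
\emph{ACM Transactions on Computational Logic} 18(2), 2017.
arXiv:1607.00431.

\bibitem{RV}
N.~Radcliffe and R.~M.~Verma.
Uniqueness of normal forms is decidable for shallow term rewrite systems.
In \emph{FSTTCS 2010}, LIPIcs 8, pages 284--295.

\bibitem{Taylor}
W.~Taylor.
Simple equations on real intervals.
\emph{Algebra Universalis} 61, 2009.

\bibitem{VRL}
R.~M.~Verma, M.~Rusinowitch, and D.~Lugiez.
Algorithms and reductions for rewriting problems.
\emph{Fundamenta Informaticae} 46(3), 2001.

\bibitem{YA}
M.~Yamaguchi and T.~Aoto.
A fast decision procedure for uniqueness of normal forms w.r.t.\ conversion
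of shallow term rewriting systems.
In \emph{FSCD 2020}, LIPIcs 167, pages 11:1--11:23.

\bibitem{ZV}
J.~Zinn and R.~M.~Verma.
A polynomial algorithm for uniqueness of normal forms of linear shallow term
rewrite systems.
\emph{Applicable Algebra in Engineering, Communication and Computing} 21,
2010.

\end{thebibliography}

\end{document}
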